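\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sieg}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

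\title[A sharp form of Lagrange's Theorem]{A sharp form of Lagrange's Theorem on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which algebraic points of the Heisenberg group have an eventually periodic continued fraction, and we show that the longest period among points of Weil height at most $X$ has order exactly $X^4$. Both results extend to the Picard modular groups of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Euler and Lagrange identify the real numbers with an eventually periodic continued fraction as the quadratic irrationals. The size of the period is a more delicate matter. For squarefree $D$ the period of $\sqrt D$ is $O(\sqrt D\log D)$ \cite{SSW}, and numerical evidence suggests that $\log D$ can be lowered to $\log\log D$ \cite{Williams}. Here we describe the periodic points, and find the maximal order of the period, for the Heisenberg continued fractions of Lukyanenko and Vandehey \cite{LV}.

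Fix $n\ge1$ and an imaginary quadratic field $k\subset\C$ with ring of integers $\OO$. The case treated in \cite{LV,Vandehey} is $n=1$, $k=\Q(i)$. The Siegel model of the Heisenberg group is
\[
\Sieg=\{(u,v)\in\C^n\times\C:|u|^2=2\operatorname{Re}v\},\qquad (u,v)*(u',v')=(u+u',v+u^\dagger u'+v'),
\]
where $\dagger$ is the conjugate transpose. It carries the gauge $\|(u,v)\|=|v|^{1/2}$ and the inversion $\iota(u,v)=(-u/v,1/v)$. Put $\Sieg(\OO)=\Sieg\cap\OO^{n+1}$. A point is \emph{irrational} if it is not in $k^{n+1}$. Degrees and conjugates are always taken over $k$.

A sequence $\{\gamma_j\}_{j\ge0}$ in $\Sieg(\OO)$ is a \emph{continued fraction expansion} of $h$ if $\gamma_0*\iota(\gamma_1*\cdots*\iota\gamma_j)$ tends to $h$. A \emph{proper domain} is a fundamental domain $K$ for left translation by $\Sieg(\OO)$ with $\rho:=\sup_{h\in K}\|h\|<1$. It determines an algorithm that gives each irrational point one expansion, its \emph{$K$-expansion} (Section \ref{sec:algorithms}). If this is eventually periodic, we write $\ell(h)$ for its least period.

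Put $N=n+2$, let $\vec h$ be the column vector $(1,u,v)^T$, and set
\[
J=\begin{pmatrix}0&0&-1\\0&I_n&0\\-1&0&0\end{pmatrix},\qquad \ip xy=x^\dagger Jy,\qquad \Gamma=\{M\in\GL_N(\OO):M^\dagger JM=J\}.
\]
The group $\Gamma$ acts projectively on $\Sieg\cup\{\infty\}$. An element is \emph{loxodromic} if it has an eigenvalue off the unit circle.

For $n=1$ and $k=\Q(i)$, Vandehey \cite{Vandehey} showed that $h$ has some eventually periodic expansion exactly when $\vec h^\dagger JM\vec h=0$, that is $Mh=h$, for some $M\in\Gamma$ of infinite order. He left two questions open: whether the $K$-expansion itself is periodic, and which points these are. Their degree is at most three, and he asked whether all points of such degree occur. Lukyanenko and Vandehey \cite{LV2} answered the first question. For every proper and discrete Iwasawa continued fraction, they identify the eventually periodic points with the loxodromic fixed points of the modular group. Our main theorem answers the second question and gives the optimal bound for the period. We write $H(h)$ for the absolute multiplicative Weil height of $(1:u:v)$.

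\begin{thm}\label{thm:main}
Let $n=1$ and $k=\Q(i)$, and let $K$ be a proper domain. An irrational point $h\in\Sieg$ has an eventually periodic $K$-expansion if and only if
\begin{itemize}
\item $h$ has degree two, or
\item $h$ has degree three and exactly two of its three conjugates lie in $\Sieg$.
\end{itemize}
The preperiod and the period of such a point are $O(H(h)^4)$, and for all large $X$,
\[
\max_{H(h)\le X}\ell(h)\asymp X^4 .
\]
\end{thm}

For instance, the cubic point $(0,i\sqrt[3]2)$ is not periodic. Theorem \ref{thm:main} follows from two results that hold for all $n$ and $k$. Call $h\in\Sieg$ a \emph{surd} if it is algebraic and exactly one of its conjugates $h'$ satisfies $\ip{\vec h}{\vec h'}\ne0$.

\begin{thm}\label{thm:criterion}
For an irrational point $h\in\Sieg$, consider these statements.
\begin{enumerate}
\item An element of $\Gamma$ of infinite order fixes $h$.
\item A loxodromic element of $\Gamma$ fixes $h$.
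\item The point $h$ is a surd.
\item The $K$-expansion of $h$ is eventually periodic.
\item Some continued fraction expansion of $h$ is eventually periodic.
\end{enumerate}
The first three are equivalent. If $K$ is a proper domain, all five are equivalent.
\end{thm}

We will see that a surd has degree between $2$ and $n+2$, and that the numbers $\log|\lambda|$ with $M\vec h=\lambda\vec h$, $M\in\Gamma$, form an infinite cyclic group. Let $R(h)$ be its positive generator. Geometrically, this is the length of the closed geodesic that $h$ defines on the Picard modular variety.

\begin{thm}\label{thm:size}
Let $2\le d\le n+2$ and $e(d)=2\min(d,n+1)$. In the following, the statements about $R$ always hold, and those about expansions hold for every proper domain $K$.
\begin{enumerate}
\item[(a)] If $h$ is a surd of degree $d$, then $R(h)$, $\ell(h)$ and the preperiod of $h$ are $O(H(h)^{e(d)})$.
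\item[(b)] If $d\le n+1$, then for all large $X$ there is a surd $h$ of degree $d$ with $H(h)\le X$ and $R(h),\ell(h)\gg X^{e(d)}$.
\item[(c)] If $d=n+2$ and $\eta>0$, then the same holds with $X^{e(d)-\eta}$ in place of $X^{e(d)}$.
\end{enumerate}
In particular, the maxima of $R$ and $\ell$ over surds of height at most $X$ are $\asymp X^{2n+2}$.
\end{thm}

Implied constants depend only on $k$, $n$, $K$ and any subscripts, unless we say otherwise. The exponent $2n+2$ is the homogeneous dimension of $\Sieg$.

In Theorem \ref{thm:criterion} the point is condition (3). The links between the other conditions are the subject of \cite{Vandehey,LV2}, and we reprove them along the way. For $n=1$ and cubic $h$, the equivalence of (2) and (3) is essentially due to Parkkonen and Paulin \cite[Proposition 20]{PP}, who characterize the fixed points of irreducible loxodromic elements by orthogonality relations among their conjugates.

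We know of no earlier bound for $\ell(h)$ in terms of the height. Our Lemmas \ref{lem:finite} and \ref{lem:iterates} are a quantitative form of the pigeonhole argument in \cite{LV2}. For (b) we move a fixed surd in a $p$-adic direction, as Aka and Shapira \cite{AS} do for real quadratic irrationals, and we use a rank one case of the non-divergence argument of Margulis and Dani (see \cite{KT} for the $p$-adic setting).

Two limitations should be noted. In the top degree $d=n+2$ we obtain the optimal exponent but not the exact order. Also, proper domains exist only for small $n$ and certain $k$, so in the remaining cases our results concern only $\Gamma$ and its closed geodesics.

\section{Background}

\subsection{More on the Hermitian form}

We write $|x|$ for the Euclidean norm, so that $|\ip xy|\le|x||y|$. The null lines in $\C^N$ are the lines $\C\vec h$ with $h\in\Sieg$, and $\infty=\C(0,\dots,0,1)^T$. Since the form has signature $(n+1,1)$, orthogonal null vectors are proportional. For the same reason, the form is positive definite on $x^\perp/\C x$ if $x\ne0$ is null, and on $\{x,y\}^\perp$ if $x,y$ are null and not orthogonal.

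Let $U(k)=\{g\in\GL_N(k):g^\dagger Jg=J\}$. This group permutes the irrational points of $\Sieg$. For $\gamma=(\alpha,\beta)\in\Sieg(\OO)$ put
\[
T_\gamma=\begin{pmatrix}1&0&0\\ \alpha&I_n&0\\ \beta&\alpha^\dagger&1\end{pmatrix}\in\Gamma .
\]
If $h=(u,v)$, then $T_\gamma\vec h$ is the vector of $\gamma*h$, and $J\vec h$ is $-v$ times the vector of $\iota h$. The formula $\dist(h,y)=\|h^{-1}*y\|=|\ip{\vec h}{\vec y}|^{1/2}$ defines a left-invariant metric, and
\begin{equation}\label{eq:inversion}
\dist(\iota h,\iota y)=\frac{\dist(h,y)}{\|h\|\,\|y\|},\qquad 1\le|\vec h|=|1+v|\le1+\|h\|^2 .
\end{equation}

\subsection{More on $K$-expansions}\label{sec:algorithms}

Proper domains exist, for example, when $k=\Q(i)$ and $n\le3$. Take $u$ in a half-open Voronoi cell of the lattice $\{u\in\OO^n:|u|^2\text{ even}\}$ and $-\frac12\le\operatorname{Im}v<\frac12$. Then $|u|^2\le\frac32$ and $|v|^2\le\frac{13}{16}$.

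Given a proper domain $K$, let $[h]\in\Sieg(\OO)$ be defined by $[h]^{-1}*h\in K$. The digits $\gamma_j$ and the iterates $h_j=(u_j,v_j)$ of an irrational point $h$ are
\[
\gamma_0=[h],\quad h_0=\gamma_0^{-1}*h,\qquad \gamma_{j+1}=[\iota h_j],\quad h_{j+1}=\gamma_{j+1}^{-1}*\iota h_j .
\]
Put $M_j=T_{\gamma_0}JT_{\gamma_1}\cdots JT_{\gamma_j}$ and $\omega_j=|v_0\cdots v_{j-1}|\le\rho^{2j}$, and let $o=(0,0)$. By induction,
\begin{equation}\label{eq:Mj}
M_j^{-1}\vec h=(-1)^jv_0\cdots v_{j-1}\vec h_j,\qquad\text{so}\qquad |\ip{M_j\vec o}{\vec h}|=\omega_{j+1}.
\end{equation}
The integral null vector $M_j\vec o$ has non-zero first coordinate, since otherwise the last product would be at least $1$. Hence $\dist(M_jo,h)^2\le\omega_{j+1}$, and the digits form an expansion of $h$, as was shown in \cite{LV}. In particular, the digits and the iterates have the same eventual period.

\subsection{More on heights and conjugates}

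Let $[L:k]=d$, and let $\Nm$ be the absolute norm. For $0\ne x\in L^N$, let $\fa(x)$ be the fractional ideal generated by the coordinates of $x$. We normalize the height of the point $\C x$ by
\[
H(x)^{2d}=\Nm\fa(x)^{-1}\prod_\sigma|\sigma x|^2,
\]
where $\sigma$ runs over the $k$-embeddings of $L$ in $\C$.

Let $c$ be complex conjugation. If $\sigma\in\operatorname{Gal}(\overline\Q/k)$, then $c\sigma c$ lies in the same group, and for algebraic vectors $x,y$ we have
\begin{equation}\label{eq:galois}
\sigma\ip xy=\ip{c\sigma c\,x}{\sigma y}.
\end{equation}

\section{Lemmas}

\subsection{More on surds}

We first show that fixed points are surds (Lemma \ref{lem:fixed}). We then attach to a surd an involution of its field (Lemma \ref{lem:structure}) and an ideal. The ideal tells us when a unit gives an element of $\Gamma$ (Lemma \ref{lem:conductor}), and the height bounds its norm (Lemma \ref{lem:height}).

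\begin{lemma}\label{lem:regular}
Let $h\in\Sieg$ be algebraic of degree $d\ge2$. There is an integer $\nu$ with $1\le\nu\le d-1$ such that each conjugate of $\vec h$ is non-orthogonal to exactly $\nu$ conjugates.
\end{lemma}

\begin{proof}
By \eqref{eq:galois} the number is the same for all conjugates, and it is less than $d$ because $\vec h$ is null. If it were $0$, the sum of the conjugates would be a non-zero null vector in $k^N$ orthogonal to $\vec h$, and $h$ would be rational.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $h\in\Sieg$ be irrational, and let $M\vec h=\lambda\vec h$ with $M\in\Gamma$ of infinite order. Then $|\lambda|\ne1$, $k(h)=k(\lambda)$, and $h$ is a surd.
\end{lemma}

\begin{proof}
From the invariant flag $\C\vec h\subset\vec h^\perp\subset\C^N$, the eigenvalues of $M$ are $\lambda$, $1/\overline\lambda$, and $n$ numbers of modulus one. Suppose $|\lambda|=1$. By Kronecker's theorem some power $M^m\ne I$ is unipotent. The kernel and image of $M^m-I$ are orthogonal and share a non-zero vector of $k^N$. That vector is null and orthogonal to $\vec h$, so $h$ is rational, a contradiction.

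Thus $\lambda$ is a simple eigenvalue, which gives $k(h)\subset k(\lambda)$. The reverse inclusion holds because $\lambda$ is the first coordinate of $M\vec h$. For a $k$-embedding $\sigma$ of this field, $\ip{\vec h}{\sigma\vec h}=\overline\lambda\,\sigma(\lambda)\ip{\vec h}{\sigma\vec h}$. At most one $\sigma$ has $\sigma(\lambda)=1/\overline\lambda$, so $\nu=1$ in Lemma \ref{lem:regular}.
\end{proof}

For the rest of Section 3, $h$ is a surd of degree $d$ and $L=k(h)$. List the $k$-embeddings of $L$ as $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_d$ with $\sigma_2h=h'$. Put $x_a=\sigma_a\vec h$ and $\kappa=\ip{x_2}{x_1}$. Let $a\mapsto a'$ exchange $1$ and $2$ and fix the other indices.

\begin{lemma}\label{lem:structure}
We have $\ip{x_a}{x_b}\ne0$ if and only if $b=a'$. In particular $d\le N$, and the conjugates of $h$ in $\Sieg$ are $h$ and $h'$. The map $\tau=c\sigma_2$ is an involution of $L$ with $\sigma_a\tau=c\sigma_{a'}$. Moreover $\kappa\in L$, $\tau\kappa=\kappa$, and $\sigma_a\kappa=\ip{x_{a'}}{x_a}$.
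\end{lemma}

\begin{proof}
By Lemma \ref{lem:regular}, $x_2$ is orthogonal to every conjugate but $x_1$, so it is null. For $a\ge3$ the vector $x_a$ lies in the positive definite space $\{x_1,x_2\}^\perp$, so the one conjugate not orthogonal to it is itself. The Gram matrix of the $x_a$ is therefore invertible, and $d\le N$.

If $\sigma\in\operatorname{Gal}(\overline\Q/L)$, then \eqref{eq:galois} gives $\ip{c\sigma c\,x_2}{x_1}\ne0$, so $\sigma$ fixes $cx_2$. Hence $\tau$ maps $L$ to itself, and $\kappa=\tau(\vec h)^TJ\vec h\in L$. Now $0\ne\sigma_a\kappa=\ip{c\sigma_a\tau\vec h}{x_a}$, so the $k$-embedding $c\sigma_a\tau$ is $\sigma_{a'}$. The case $a=2$ gives $\tau^2=\mathrm{id}$ and $\tau\kappa=\kappa$.
\end{proof}

The span $W$ of the $x_a$ is defined over $k$, and so is its positive definite complement $W^\perp$. If $g\in U(k)$, then $gh$ is a surd with the same $L$ and $\tau$, and $(gh)'=gh'$. Put
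\[
E=\{\varepsilon\in\OO_L^\times:\varepsilon\,\tau(\varepsilon)=1\}.
\]
If $M\in\Gamma$ and $M\vec h=\lambda\vec h$, then $Mx_a=\sigma_a(\lambda)x_a$, and $\lambda\in E$ because $M$ preserves $\ip{x_2}{x_1}$. For $\varepsilon\in E$ we have $|\sigma_2\varepsilon|=|\varepsilon|^{-1}$, and $|\sigma_a\varepsilon|=1$ for $a\ge3$. There are only finitely many algebraic integers of bounded degree with bounded conjugates. So the elements of $E$ of modulus one are roots of unity of bounded order, and
\begin{equation}\label{eq:gap}
\log|\varepsilon|\gg1\qquad\text{if }\varepsilon\in E\text{ and }|\varepsilon|>1 .
\end{equation}

The matrix $P=\kappa^{-1}\vec h\,\tau(\vec h)^TJ$ has entries in $L$, and $\sigma_aP$ is the projection onto $\C x_a$ along $x_{a'}^\perp$. For $\varepsilon\in E$ put
\[
A_\varepsilon=I+\Tr_{L/k}\bigl((\varepsilon-1)P\bigr),
\]
with the trace taken entry by entry. This matrix multiplies $x_a$ by $\sigma_a\varepsilon$ and is the identity on $W^\perp$. Hence $A_\varepsilon\in U(k)$ by Lemma \ref{lem:structure}. The entries of $P$ generate the ideal $\fc^{-1}$, where
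\[
\fc=\kappa\,\fa(\vec h)^{-1}\,\tau\fa(\vec h)^{-1}.
\]
Let $\fd$ be the different of $L/k$, and put $\ff=\fc\fd^{-1}$. These three ideals are stable under $\tau$.

\begin{lemma}\label{lem:conductor}
The ideal $\ff$ is integral. Let $\varepsilon\in E$. If $\varepsilon\in1+\ff$, or if $d=N$ and $\varepsilon\in\OO+\ff$, then $A_\varepsilon\in\Gamma$.
\end{lemma}

\begin{proof}
For $\alpha\in\ff$ the matrix $\Tr_{L/k}(\alpha P)$ has entries in $\OO$. It has $\alpha$ as an eigenvalue, so $\alpha\in\OO_L$. If $d=N$, then $\Tr_{L/k}P=I$, so $A_\varepsilon=zI+\Tr_{L/k}((\varepsilon-z)P)$ for all $z\in\OO$. In both cases of the lemma $A_\varepsilon$ is therefore integral, and an integral element of $U(k)$ lies in $\Gamma$.
\end{proof}

We measure the separation of $h$ from $h'$ by $s(h)=|\kappa|/(|x_1||x_2|)\in(0,1]$.

\begin{lemma}\label{lem:height}
We have $\Nm\fc\le H(h)^{4d}$ and $s(h)\ge H(h)^{-d}$. If $g\in\Gamma$ and $s(gh)\ge\delta>0$, then $H(gh)\ll_\delta H(h)$.
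\end{lemma}

\begin{proof}
The first two claims follow from
\[
1\le(\Nm\fc)^{1/2}=\frac{\prod_a|\sigma_a\kappa|}{\Nm\fa(\vec h)}=H(h)^{2d}\,s(h)^2\prod_{a\ge3}\frac{\ip{x_a}{x_a}}{|x_a|^2}.
\]
If $s(h)\ge\delta$, each factor of the last product is $\gg_\delta1$ by compactness, so $H(h)^{4d}\ll_\delta\Nm\fc$. Apply this to $gh$. Its projection is $gPg^{-1}$, so it has the same ideal $\fc$ as $h$.
\end{proof}

\subsection{More on units}

To bound $R(h)$ we find a small element of $E$ (Lemma \ref{lem:unit}) and then a small power of it that satisfies Lemma \ref{lem:conductor}. A direct count of residue classes would lose a power of $\log\log H(h)$. The sieve estimate in Lemma \ref{lem:sieve} removes this loss.

Let $F$ be the fixed field of $\tau$. Since $\tau$ is non-trivial on $k$, we have $L=kF$ and $[F:\Q]=d$. Write $D_k,D_F,D_L$ for the absolute values of the discriminants. The relative discriminant of $L/F$ divides $D_k$, so $\Nm\fd\asymp D_L\asymp D_F^2$.

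\begin{lemma}\label{lem:unit}
There is $\xi\in\OO_L^\times$ with $0<\log|\xi/\tau\xi|\ll_\eta D_L^{1/4+\eta}$ for every $\eta>0$.
\end{lemma}

\begin{proof}
On $F$ the embeddings $\sigma_1,\sigma_2$ are complex conjugate and the others are real. The map $\xi\mapsto(\log|\sigma_a\xi|)_a$ sends $\OO_L^\times$ to a lattice of covolume $\asymp\Reg_L$ in the trace zero hyperplane. It sends $\OO_F^\times$ to a lattice of covolume $\asymp\Reg_F$ in the subspace where the first two coordinates agree. If the image of $\xi$ lies in that subspace, then twice it is the image of $\xi\tau(\xi)\in\OO_F^\times$. So the least positive value of $\log|\sigma_1\xi|-\log|\sigma_2\xi|=\log|\xi/\tau\xi|$ is $\asymp\Reg_L/\Reg_F$.

By class field theory, the class number of $F$ is at most twice that of $L$. The class number formula now gives
\[
\Reg_L/\Reg_F\ll(D_L/D_F)^{1/2}\,(\zeta_L/\zeta_F)(1).
\]
The convexity bound for the Hecke $L$-function $\zeta_L/\zeta_F$ shows that the last factor is $\ll_\eta D_L^\eta$ \cite[Chapter 5]{IK}.
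\end{proof}

\begin{lemma}\label{lem:sieve}
Let $\Phi_j$ be the $j$th cyclotomic polynomial. If $\PP$ is a set of primes such that the numbers $\Phi_j(p)$, $p\in\PP$, are pairwise coprime, then $\sum_{p\in\PP}1/p\ll_j1$.
\end{lemma}

\begin{proof}
Let $x$ be large. For at most $2\sqrt x$ elements of $\PP$ does $p\Phi_j(p)$ have a prime factor $q\le\sqrt x$. Modulo each prime $q$ with $j+1<q\le\sqrt x$, the other elements avoid $\nu_q$ fixed classes, where $\nu_q=1+\varphi(j)$ if $q\equiv1\pmod j$ and $\nu_q=1$ otherwise. By Brun's sieve \cite[Theorem 2.2]{HR}, the number of integers up to $x$ that avoid these classes is $\ll_jx\prod_q(1-\nu_q/q)$. This is $\ll_jx/\log^2x$ by Mertens' theorem for progressions. Partial summation finishes the proof.
\end{proof}

\begin{lemma}\label{lem:regulator}
A loxodromic element of $\Gamma$ of the form $A_\lambda$ fixes $h$, and $1\ll R(h)\ll H(h)^{e(d)}$.
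\end{lemma}

\begin{proof}
Put $\theta=1$ if $d<N$ and $\theta=1-1/d$ if $d=N$. Then $e(d)=2d\theta$ and $\theta\ge2/3$. For a prime $p\mid\Nm\ff$, let $\ff_p$ be the part of $\ff$ above $p$. Let $\Lambda=\OO_L/\ff_p$, and let $\Lambda_F,\Lambda_k\subset\Lambda$ be the images of $\OO_F$ and $\OO$. Set
\[
G_p=\begin{cases}\Lambda^\times/\Lambda_F^\times&\text{if }d<N,\\ \Lambda^\times/\Lambda_F^\times\Lambda_k^\times&\text{if }d=N,\end{cases}\qquad Q_p=|\Lambda|^{\theta/2},\qquad m=\lcm_p|G_p| .
\]
Take $\xi$ from Lemma \ref{lem:unit} and put $\lambda=(\xi/\tau\xi)^m\in E$. The involution $\tau$ acts on $\Lambda$, fixes $\Lambda_F$ pointwise, and preserves $\Lambda_k$. So the image of $\lambda$ in $\Lambda$ is $1$ if $d<N$, and lies in $\Lambda_k$ if $d=N$. The Chinese remainder theorem and Lemma \ref{lem:conductor} give $A_\lambda\in\Gamma$. Together with \eqref{eq:gap}, this shows that $R(h)$ is defined and $1\ll R(h)\le\log|\lambda|$. It remains to bound $m$.

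First, $|G_p|\ll Q_p$ for every $p$. Each of the three rings has at most $2d$ maximal ideals, so a proportion $\gg1$ of its elements are units. Also $|\Lambda|\le|\Lambda_F|^2$ and $|\Lambda|\le|\Lambda_k|^d$, since $\ff_p$ contains the ideals generated by $\ff_p\cap\OO_F$ and $\ff_p\cap\OO$. This settles the case $d<N$. If $x\in\Lambda_F\cap\Lambda_k$, then $2x=x+\tau x$ lies in the image of $\Z$. That image has $O(|\Lambda_k|^{1/2})$ elements, because $\ff_p\cap\OO$ is stable under conjugation. Hence $|\Lambda_F^\times\Lambda_k^\times|\gg|\Lambda_F||\Lambda_k|^{1/2}\ge|\Lambda|^{1/2+1/(2d)}$, which settles the case $d=N$.

Next let $p\nmid2D_L$. Then $\ff_p=\prod_i\mathfrak q_i^{a_i}\OO_L$, with $a_i\ge1$ and distinct primes $\mathfrak q_i$ of $F$ of residue degrees $f_i$. Put $\chi=1$ if $p$ splits in $k$, and $\chi=-1$ otherwise. Then
\[
|\Lambda^\times/\Lambda_F^\times|=\prod_ip^{(a_i-1)f_i}\,(p^{f_i}-\chi^{f_i}).
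\]
With $a=\max a_i$ we have $\Lambda_k=\OO/p^a$, $\Lambda_k\cap\Lambda_F=\Z/p^a$ and $p^a\ge|\Lambda|^{1/(2d)}$. So for $d=N$, the order of $G_p$ is the product above divided by $p^{a-1}(p-\chi)$. In both cases
\[
|G_p|\le(1+O(1/p))\,Q_p,
\]
and either $G_p$ is trivial or its order is divisible by $\Phi_j(p)$ for some $j\le2d$.

Among the primes $p\nmid2D_L$ with $G_p$ non-trivial, choose a maximal set $\PP$ for which the orders $|G_p|$ are pairwise coprime. By Lemma \ref{lem:sieve}, $\prod_{p\in\PP}|G_p|\ll\prod_{p\in\PP}Q_p$. By maximality, each of the others multiplies the least common multiple by at most $|G_p|/2$, and this is at most $Q_p$ unless $p\ll1$. Each prime dividing $2D_L$ contributes $O(Q_p)$. Therefore $m\ll_\eta D_L^\eta(\Nm\ff)^{\theta/2}$. Taking $\eta=1/24$ and using Lemma \ref{lem:height}, we get
\[
R(h)\ll(\Nm\fd)^{1/3}(\Nm\ff)^{\theta/2}\le(\Nm\fc)^{\theta/2}\le H(h)^{2d\theta}.\qedhere
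\]
\end{proof}

The next lemma is our source of lower bounds for $R$.

\begin{lemma}\label{lem:power}
Let $A\in\Gamma$ satisfy $A\vec h=\lambda\vec h$ with $|\lambda|>1$, and let $g\in U(k)$. Then $gA^mg^{-1}\in\Gamma$ for some integer $m$ with $1\le m\ll R(gh)$.
\end{lemma}

\begin{proof}
Let $B\in\Gamma$ fix $gh$ with eigenvalue $\mu$, where $\log|\mu|=R(gh)$. By \eqref{eq:gap}, the group $\log|E|$ has a generator $t\gg1$. Write $\log|\lambda|=at$ and $\log|\mu|=bt$, so that $\mu^a/\lambda^b$ is a root of unity. The restrictions of $A$ and $g^{-1}Bg$ to $W^\perp$ each preserve a lattice and a definite form. So they have finite order, which is bounded because they are defined over $k$. Thus for some positive integer $w\ll1$, the matrices $g^{-1}B^{wa}g$ and $A^{wb}$ agree on $W^\perp$ and on all conjugates of $\vec h$. Take $m=wb$.
\end{proof}

\subsection{More on the iterates}

We now compare both $R(h)$ and $\ell(h)$ with the number
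\[
\NN_\delta(h)=\#\{y\in\Gamma h:s(y)\ge\delta\},\qquad 0<\delta\le1,
\]
which plays the part of the number of reduced forms in a class of binary quadratic forms.

\begin{lemma}\label{lem:finite}
Given $\delta$ and $C\ge1$, there is a finite set $\Omega\subset\Gamma$, independent of $h$, with the following property. If $g_1,g_2\in\Gamma$ satisfy $s(g_1h),s(g_2h)\ge\delta$ and $C^{-1}\le|g_1\vec h|/|g_2\vec h|\le C$, then $g_1g_2^{-1}\in\Omega$. Consequently $\NN_\delta(h)\ll_\delta R(h)$.
\end{lemma}

\begin{proof}
We have $|\kappa|\le|g_ix_1||g_ix_2|\le|\kappa|/\delta$, so $|g_1x_2|/|g_2x_2|\le C/\delta$. Let $y,y'$ be unit vectors proportional to $g_2x_1,g_2x_2$, with $\ip y{y'}$ real and negative. Then $z=y+y'$ satisfies $\ip zz\le-2\delta$, $|z|\le2$ and $|g_1g_2^{-1}z|\le2C/\delta$. The unitary group of $J$ acts properly on the set of negative vectors, and $\Gamma$ is discrete. This gives $\Omega$.

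Every point of $\Gamma h$ is $gh$ for some $g\in\Gamma$ with $0\le\log|g\vec h|<R(h)$. Cutting this range into $O(R(h))$ intervals of length at most one gives the last claim.
\end{proof}

In the next two lemmas, $K$ is a proper domain.

\begin{lemma}\label{lem:iterates}
There is $\delta_K>0$ such that $s(h_j)\ge\delta_K$ for all but the first $O(\log2H(h))$ indices $j$. The number of distinct iterates of $h$ is $O(R(h)+\log2H(h))$.
\end{lemma}

\begin{proof}
Put $\Delta_j=\dist(h_j,h_j')$. By \eqref{eq:inversion} and the triangle inequality,
\[
\frac1{\Delta_{j+1}}=\frac{\|h_j\|\,\|h_j'\|}{\Delta_j}\le\rho+\frac{\rho^2}{\Delta_j},\qquad\text{so}\qquad\frac1{\Delta_j}\le\frac\rho{1-\rho^2}+\frac{\rho^{2j}}{\Delta_0}.
\]
Lemma \ref{lem:height} gives $\Delta_0^2=|\kappa|\ge s(h)\ge H(h)^{-d}$. Hence $\Delta_j\gg1$ after $O(\log2H(h))$ steps. For such $j$, \eqref{eq:inversion} gives $s(h_j)\ge\Delta_j^2/(2+2(1+\Delta_j)^2)\gg1$. The last claim now follows from Lemma \ref{lem:finite}.
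\end{proof}

\begin{lemma}\label{lem:period}
We have $\ell(h)\gg R(h)/\log2H(h)$ and $\ell(h)\gg_\delta\NN_\delta(h)$.
\end{lemma}

\begin{proof}
Let $h_j$ be a periodic iterate. Then $s(h_j)\ge\delta_K$, so $H(h_j)\ll H(h)$ by Lemma \ref{lem:height}. Since $0\ne v_j\in\fa(\vec h_j)$, we have
\[
H(h_j)^{2d}\ge\prod_a\frac{|\sigma_a\vec h_j|^2}{|\sigma_av_j|^2}\ge|v_j|^{-2}.
\]
By \eqref{eq:Mj}, $R(h)$ is at most the sum of $-\log|v_j|$ over a period. This proves the first claim.

For the second we may assume that $\delta\le\delta_K$ and that $h=h_0$ is itself a periodic iterate. Let $g\in\Gamma$ with $s(gh)\ge\delta$. Multiplying $g$ on the right by an element that fixes $h$, we arrange that $|g\vec h|\le1$. Then $\omega_{j+1}<|g\vec h|\le\omega_j$ for some $j\ge0$.

By compactness, unit null vectors $z,y,y'$ with $|\ip y{y'}|\ge\delta$ satisfy $|\ip zy|+|\ip z{y'}|\gg_\delta1$. Apply this to the directions of $w=gM_j\vec o$, $gx_1$ and $gx_2$. We have $|\ip w{gx_1}|=\omega_{j+1}$ by \eqref{eq:Mj}. Also $|\ip w{gx_2}|\le|M_j^{-1}x_2|\le|\kappa|/(\delta\omega_j)$ and $|gx_2|\ge|\kappa|/|g\vec h|$. Since $w$ is integral and non-zero,
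\[
1\le|w|\ll_\delta\frac{\omega_{j+1}}{|g\vec h|}+\frac{|g\vec h|}{\omega_j}.
\]
So $|g\vec h|\asymp_\delta\omega_i\asymp|M_i^{-1}\vec h|$ for $i=j$ or $i=j+1$. By Lemma \ref{lem:finite}, $gM_i$ lies in a fixed finite set $\Omega$. Thus $gh\in\Omega h_i$, and $\NN_\delta(h)\le|\Omega|\,\ell(h)$.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}

The implication $(2)\Rightarrow(1)$ is trivial, $(1)\Rightarrow(3)$ is Lemma \ref{lem:fixed}, and $(3)\Rightarrow(2)$ is Lemma \ref{lem:regulator}. Now let $K$ be a proper domain. Lemma \ref{lem:iterates} gives $(3)\Rightarrow(4)$, and $(4)\Rightarrow(5)$ was shown in Section \ref{sec:algorithms}.

$(5)\Rightarrow(1)$: Suppose the digits after $\gamma_j$ have period $l$. Put $A=T_{\gamma_0}JT_{\gamma_1}\cdots JT_{\gamma_j}$ and $M=A\,JT_{\gamma_{j+1}}\cdots JT_{\gamma_{j+l}}A^{-1}$. The points $M^mAo$ form a subsequence of the convergents, so they tend to $h$, and $Mh=h$ by continuity. If $M$ had finite order, $h$ would be one of these rational points. \qed

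\section{Proof of Theorems \ref{thm:size} and \ref{thm:main}}

Part (a) of Theorem \ref{thm:size} follows from Lemmas \ref{lem:regulator} and \ref{lem:iterates}. We prove (c) before (b), because it supplies the surds from which (b) starts.

\subsection{Proof of part (c)}

Fix an integer $r\ge2$, on which constants may depend, and let $Y$ be a large integer. Put $Q(x)=(x^N-1)/(x-1)$.

\textbf{Step 1:} We find a small matrix that has large order modulo many primes. Let $\Pi$ be the permutation matrix of an $n$-cycle. For $u\in2\OO^n$ and $b\in\Z$, put $v=|u|^2/2+b\sqrt{-D_k}$ and $A=-JT_{(u,v)}\diag(1,\Pi,1)\in\Gamma$. Taking a Schur complement gives
\begin{equation}\label{eq:charpoly}
\det(xI+A)=(x^n-1)(x^2+vx-1)+\sum_{j=1}^n(u^\dagger\Pi^ju)\,x^{n+1-j}.
\end{equation}
In particular $\det A=1$. Let $b$ and the $2n$ coordinates of $u/2$ in a fixed $\Z$-basis of $\OO^n$ range over $[1,2Y]$.

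Let $p\in[Y,2Y]$ be a prime that splits in $k$, and fix a prime $\fp$ of $k$ above it. The triple $(u,\overline u,v)\bmod\fp$ takes each value in $\F_p^{2n+1}$ between $1$ and $2^{2n+1}$ times. For all but $O(p^{n-1})$ values of $u\bmod\fp$, the vectors $\Pi^ju$ form a basis of $\F_p^n$. For each such value, \eqref{eq:charpoly} runs through all monic polynomials of degree $N$ with constant term $1$ as $(\overline u,v)\bmod\fp$ varies.

The elements of order $Q(p)$ in $\F_{p^N}^\times$ have norm one and degree $N$ over $\F_p$, and there are $\gg p^{N-1}/\log Y$ of them. So for a proportion $\gg1/\log Y$ of our matrices, $A\bmod\fp$ has such an element as an eigenvalue. Averaging over $p$, we find one matrix $A$ for which this holds on a set $\PP$ of $\gg Y/\log^2Y$ primes.

The characteristic polynomial of $A$ is irreducible over $k$. For large $Y$ the order of $A$ is infinite, since finite orders in $\GL_N(k)$ are bounded. By Kronecker's theorem, $A$ has an eigenvalue $\lambda$ with $|\lambda|>1$. Its eigenvector is null, and by Lemma \ref{lem:fixed} it defines a surd $h$ of degree $N$. A non-zero column of the adjugate of $A-\lambda I$ represents $h$. Its entries are algebraic integers with all conjugates $O(Y^{2N})$, so $H(h)\ll Y^{2N}$.

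\textbf{Step 2:} We choose $r$ primes. Let $Z\le Y^{O(1)}$ be a positive integer. It has $Y^{o(1)}$ divisors, and modulo each of them $x^N-1$ has $Y^{o(1)}$ roots. So at most $Y^{1-1/r+o(1)}$ integers $x\in[Y,2Y]$ have $\gcd(Q(x),Z)>Y^{1/r}$. We can therefore choose distinct $p_1,\dots,p_r\in\PP$, one after another, so that
\[
\lcm\bigl(Q(p_1),\dots,Q(p_r)\bigr)\ge Y^{r(N-1)-1}.
\]

\textbf{Step 3:} We rotate $h$. Choose $\alpha\in\OO$ that generates $\fp_1\cdots\fp_r$ times an ideal of bounded norm. Then $|\alpha|\ll Y^{r/2}$, and $\overline\alpha\notin\fp_j$ for large $Y$. Put $g=\diag(1,\overline\alpha/\alpha,1,\dots,1)\in U(k)$. The matrix $\alpha g$ is integral and multiplies Euclidean lengths by $|\alpha|$, so
\[
H(gh)\le|\alpha|H(h)\ll Y^{r/2+2N}.
\]
By Lemma \ref{lem:power}, $gA^mg^{-1}$ is integral for some $1\le m\ll R(gh)$. The off-diagonal entries in the second row of $A^m$ must then lie in each $\fp_j$. So $A^m\bmod\fp_j$ has an eigenvalue in $\F_{p_j}$. This eigenvalue has norm one from $\F_{p_j^N}$, so its $N$th power is $1$. Hence $Q(p_j)\mid Nm$ for every $j$, and
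\[
R(gh)\gg Y^{r(N-1)-1}.
\]
Lemma \ref{lem:period} gives the same bound for $\ell(gh)$, up to a factor $\log Y$. The ratio $(r(N-1)-1)/(r/2+2N)$ tends to $2(N-1)=e(N)$ as $r\to\infty$. So (c) follows on taking $r$ large, and then $Y$ as large as the condition $H(gh)\le X$ allows. \qed

\subsection{Proof of part (b)}

There is a surd of degree $d$. For $d=2$ take $(0,\sqrt{-2D_k})$. For $d\ge3$ apply (c) with $d-2$ in place of $n$, and add zero coordinates to $u$. Fix such a surd $h$ and keep the notation of Section 3. Constants may now depend on $h$ and on the other choices made in the next paragraph.

Let $G$ be the special unitary group of $J$, so that $G(\Z)=\Gamma\cap\SL_N(\OO)$. By Lemma \ref{lem:regulator}, after passing to a power, there is $A=A_\lambda\in G(\Z)$ with $|\lambda|>1$. Choose a prime $p$ that splits completely in the Galois closure of $L/\Q$, and embed that closure in $\Q_p$. This identifies $G(\Q_p)$ with $\SL_N(\Q_p)$ and $G(\Z_p)$ with $\SL_N(\Z_p)$. We write $|\cdot|_p$ for the $p$-adic maximum norm. Since $d<N$, there is a non-zero vector $b\in k^N\cap W^\perp$. For $t\in\Q_p$ put
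\[
V(t)=I+t\,\vec h\,b^\dagger J\in\SL_N(\Q_p).
\]
Then $V(t+t')=V(t)V(t')$ and $AV(t)A^{-1}=V(\lambda t)$.

We use two standard facts. First, $G(\Z[1/p])$ is dense in $G(\Q_p)$, by strong approximation \cite[Theorem 7.12]{PR}. So there is an element
\[
g_t\in G(\Z[1/p])\cap\SL_N(\Z_p)V(t),
\]
and it is unique up to left multiplication by $G(\Z)$. Second, put $\beta=1/(8p)$. By Mahler's criterion for $G$ \cite[\S8]{Borel}, there is a compact set $\mathcal C\subset G(\R)$ such that $g\in G(\Z)\mathcal C$ whenever $g\in G(\R)$ and $g^{-1}\OO^N$ has no non-zero vector shorter than $\beta$. Call $t$ \emph{good} if $g_t$ can be chosen in $\mathcal C$. This property is locally constant in $t$. Let $m\ge1$.

\textbf{Step 1:} We show that at least three quarters of the ball $p^{-m}\Z_p$, in Haar measure, is good. For non-zero $x\in\OO[1/p]^N$ put
\[
f_x(t)=|x|^2\;|V(t)x|_p\;|x^\dagger JV(-t)|_p .
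\]
If $t$ is not good, there is $x\ne0$ with $g_tx\in\OO^N$ and $|x|<\beta$. The row vector $x^\dagger Jg_t^{-1}=(g_tx)^\dagger J$ is integral too, so $f_x(t)<\beta^2$.

Every non-zero $z\in\OO[1/p]$ satisfies $|z|^2|z\overline z|_p\ge1$. Taking for $z$ a coordinate of $x$ gives $f_x(0)\ge1$. Taking $z=\ip xy$ gives $f_x(t)f_y(t)\ge1$ whenever $\ip xy\ne0$. So the vectors $x$ with $f_x(t)<1$ are null and mutually orthogonal, and they lie on one line. For each line in $k^N$, let $f$ be the infimum of the $f_x$ with $x$ on that line. It is a positive multiple of each of them. The sets $\{f<1\}$ for different lines are disjoint, and none contains $0$.

Consider the maximal balls $B$ in these sets that meet $p^{-m}\Z_p$. They are disjoint and lie in $p^{-m}\Z_p$. Let $B^+$ be the next larger ball containing $B$, so that $\max_{B^+}f\ge1$. Up to a constant factor, $f=\phi_1\phi_2$, where $\phi_i(t)=|y_i+tz_i|_p$ for certain vectors $y_i,z_i$. A point of $B$ with $f<\beta^2$ satisfies $\phi_i<\beta\max_{B^+}\phi_i$ for some $i$. If $t_1,t_2\in B$ satisfy this for the same $i$, the ultrametric inequality gives
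\[
|t_1-t_2|_p|z_i|_p<\beta\max_{B^+}\phi_i\le\beta\diam(B^+)\,|z_i|_p .
\]
So $f<\beta^2$ on at most a proportion $2p\beta=1/4$ of $B$. Summing over $B$ proves the claim.

\textbf{Step 2:} Let $t$ be good, with $|t|_p=p^m$ and $g_t\in\mathcal C$. We show that
\begin{equation}\label{eq:branch}
H(g_th)^{2d}\ll p^m\ll R(g_th).
\end{equation}
The numbers $|g_tx_a|$ are bounded, and $\fa(g_t\vec h)$ agrees with $\fa(\vec h)$ away from $p$. The $2d$ embeddings of $L$ in $\Q_p$ come from the $\sigma_a$ and the $c\sigma_a$. So the $p$-part of $\Nm\fa(g_t\vec h)^{-1}$ is
\[
\prod_a|g_tx_a|_p\,|\overline{g_tx_a}|_p=\prod_a|V(t)x_a|_p\,|x_a^\dagger JV(-t)|_p .
\]
Here $V(t)x_a=x_a$, and $x_a^\dagger JV(-t)=x_a^\dagger J-t\ip{x_a}{x_1}b^\dagger J$ depends on $t$ only for $a=2$. This proves the first inequality.

By Lemma \ref{lem:power}, $g_tA^jg_t^{-1}\in\Gamma$ for some $1\le j\ll R(g_th)$. Then $V(t)A^jV(-t)=V((1-\lambda^j)t)A^j$ lies in $\SL_N(\Z_p)$, so $|1-\lambda^j|_p\ll p^{-m}$. As $\lambda$ is a $p$-adic unit and not a root of unity, $|1-\lambda^j|_p\gg|j|_p\ge1/j$. This proves the second inequality.

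\textbf{Step 3:} We choose $t$ so that the period is long as well. By Step 1, at least half of the sphere $|t|_p=p^m$ is good. The closure of $\lambda^\Z$ is an open subgroup of $\Z_p^\times$, and at least half of one of its orbits on the sphere is good. Let $t$ be a good point of that orbit, with $g_t\in\mathcal C$. Then the integers $j\ge0$ for which $\lambda^{-j}t$ is good have density at least $1/2$.

We have $g_tA^j\in\SL_N(\Z_p)V(\lambda^{-j}t)$. So for each such $j$ there is $B_j\in\Gamma$ with $B_jg_tA^j\in\mathcal C$. The point $y_j=B_jg_th$ is then the image of $h$ under an element of $\mathcal C$, so $s(y_j)\ge\delta$ for a fixed $\delta>0$. Also $|B_jg_t\vec h|\asymp|\lambda|^{-j}$.

If $y_i=y_j$, then $B_i^{-1}B_j$ fixes $g_th$ with an eigenvalue of modulus $\asymp|\lambda|^{i-j}$. So $(i-j)\log|\lambda|$ lies within $O(1)$ of $R(g_th)\Z$. A given point therefore equals $y_j$ only for a set of $j$ of upper density $O(1/R(g_th))$. It follows that $\NN_\delta(g_th)\gg R(g_th)$, and Lemma \ref{lem:period} and \eqref{eq:branch} give $\ell(g_th)\gg p^m$. To finish, choose $m$ so that $p^m\asymp X^{2d}$ and \eqref{eq:branch} guarantees $H(g_th)\le X$. \qed

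\subsection{Proof of Theorem \ref{thm:main}}

Let $n=1$. By Lemma \ref{lem:structure}, a surd has degree two or three and has exactly two conjugates in $\Sieg$. Conversely, every point of degree two is a surd, by Lemma \ref{lem:regular}. If a point of degree three is not a surd, then $\nu=2$ in that lemma, so each conjugate is orthogonal to exactly one conjugate. This defines an involution of a set with three elements, whose fixed points are the conjugates in $\Sieg$. There are then one or three of these, not two.

So the points listed in the theorem are exactly the surds, and the first claim follows from Theorem \ref{thm:criterion}. Since $e(2)=e(3)=4$, the bounds follow from parts (a) and (b) of Theorem \ref{thm:size}. \qed

\end{document}
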